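\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A Spectral-Gap Proof of Yan's Counterexample\\ to the Lukic Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan showed that the Verblunsky coefficients
$\alpha_n=c(n+1)^{-3/20}(1+(-i)^n)$ satisfy Lukic's decomposition
conditions for two critical points of multiplicity three, although the
weighted entropy is $-\infty$. We give a short proof from the Schur
algorithm and the trace of a product of four $2\times2$ matrices. When the
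amplitude is held at a constant value $t$, the resulting periodic sequence
has a spectral gap near $z=-1$, where the weight is positive. This gap
costs at least $t^6/2\pi$ in entropy per period, and the costs are not
summable.
\end{abstract}

\section{Introduction}

Let $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ be the Lebesgue
decomposition of an infinitely supported probability measure on the unit
circle. Its Verblunsky coefficients $\alpha_n$, $n\ge0$, lie in the open
unit disk $\D$ and are defined by the recursion
$\Phi_{n+1}=z\Phi_n-\overline{\alpha_n}\,\Phi_n^*$ for the monic orthogonal
polynomials. Write $(S\alpha)_n=\alpha_{n+1}$. Given distinct angles
$\theta_j$ and integers $m_j\ge1$, $1\le j\le K$, put
\[
  H(e^{i\theta})=\prod_{j=1}^K\bigl(1-\cos(\theta-\theta_j)\bigr)^{m_j},
  \qquad d=m_1+\dots+m_K.
\]
The Lukic conjecture predicts that
\begin{equation}
  \int_0^{2\pi}H(e^{i\theta})\log w(\theta)\,\frac{d\theta}{2\pi}>-\infty
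  \label{eq:entropy}
\end{equation}
holds exactly when one can write
\begin{equation}
  \alpha=\sum_{j=1}^K\beta^{(j)}
  \quad\text{with}\quad
  (S-e^{-i\theta_j})^{m_j}\beta^{(j)}\in\ell^2
  \quad\text{and}\quad
  \beta^{(j)}\in\ell^{2m_j+2}.
  \label{eq:decomposition}
\end{equation}
Since $\log w\le w$, the integral is always defined in $[-\infty,\infty)$.

\paragraph{Background and related work.}
Simon \cite{Simon1}, Simon and Zlato\v{s} \cite{SZ}, and Golinskii and
Zlato\v{s} \cite{GZ} extended Szeg\H{o}'s theorem to such weights when
$d=1$, when $d=2$, and when $\alpha\in\ell^4$, respectively. Lukic
\cite{LukicConj} refuted Simon's general conjecture and proposed
\eqref{eq:decomposition} in its place. He also warned that $\log w$ might
fail to be integrable near points other than the $e^{i\theta_j}$. Partial
positive results were obtained by Lukic \cite{LukicSingle}, by Breuer,
Simon, and Zeitouni \cite{BSZ}, and by Yan \cite{YanAlg}.

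In July 2026 Yan \cite{Yan} disproved the conjecture with the example
below. His proof combines the abstract sum rule of \cite{BSZ} with the
algebraic model of \cite{YanAlg}. It evaluates the resonant terms of
degrees two, four, and six by confluent divided differences, and finds
that only those of degree six survive. We know of no other earlier proof.

\begin{theorem}[Yan's counterexample]
\label{thm:main}
Let $K=2$, $(\theta_1,\theta_2)=(0,\pi/2)$, $m_1=m_2=3$, and $0<c<1/2$.
Then the sequence
\begin{equation}
  \alpha_n=c(n+1)^{-3/20}\bigl(1+(-i)^n\bigr)
  \label{eq:alpha}
\end{equation}
satisfies \eqref{eq:decomposition}, and the measure with these Verblunsky
coefficients has
\[
  \int_0^{2\pi}(1-\cos\theta)^3(1-\sin\theta)^3\log w(\theta)\,
  \frac{d\theta}{2\pi}=-\infty .
\]
In particular, \eqref{eq:decomposition} does not imply \eqref{eq:entropy}.
\end{theorem}

Our proof computes no sum-rule coefficient. For a periodic sequence, the
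entropy lost in one period is the integral of $H$ against a
\emph{nonnegative} function, a multiple of the Lyapunov exponent. There is
therefore no cancellation to track, and it is enough to bound this
function from below on one short arc. The only result on orthogonal
polynomials that we quote is the classical Theorem~\ref{thm:schur}.

\begin{remark}
The tools are not new. Lemmas~\ref{lem:entropy} and~\ref{lem:local} are an
elementary one-sided form of the step-by-step sum rules of
\cite{Simon1,SZ,GZ}, and the telescoping behind them goes back to Boyd
\cite{Boyd}. Lemma~\ref{lem:floquet} is standard Floquet theory
\cite[Chapter~11]{Simon2}. Freezing a slowly varying amplitude is used in
\cite{LukicSingle,Yan}, and frozen transfer matrices are used to estimate
$\log w$ in \cite{KLS,LukicVar}. Lukic \cite{LukicSingle} also replaces a
coefficient calculation by spectral information on a test sequence. What
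we add is the gap estimate of Proposition~\ref{prop:gap} and its use, via
positivity, in place of the algebra of \cite{Yan}.
\end{remark}

\paragraph{Statement of AI use.}
This note was written by an AI model. The example is taken from
\cite{Yan}, where its discovery is credited to \mbox{GPT-5.6}.

\section{The Schur algorithm and an entropy inequality}

\subsection{The measure side}

The following facts are in \cite[Sections~1.3 and~3.1]{Simon1}. On the
circle, bounded analytic functions are identified with their radial
limits.

\begin{theorem}[Schur, Geronimus]
\label{thm:schur}
For every sequence $\alpha$ in $\D$ there is a unique sequence of analytic
functions $f_n\colon\D\to\D$ such that
\begin{equation}
  f_n=\frac{\alpha_n+zf_{n+1}}{1+\overline{\alpha_n}\,zf_{n+1}},
  \qquad n\ge0.
  \label{eq:schur}
\end{equation}
The measure with Verblunsky coefficients $\alpha$ has
$w=(1-|f_0|^2)/|1-zf_0|^2$ for almost every $z=e^{i\theta}$.
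\end{theorem}

By uniqueness, shifting $\alpha$ shifts the sequence $(f_n)$. Put
\[
  \rho_n=\sqrt{1-|\alpha_n|^2},\qquad
  g_n=\frac{1+\overline{\alpha_n}\,zf_{n+1}}{\rho_n}.
\]
Each $\log g_n$ is bounded and analytic in $\D$. The identity
$|1+\bar a\zeta|^2-|a+\zeta|^2=(1-|a|^2)(1-|\zeta|^2)$ turns
\eqref{eq:schur} into
\begin{equation}
  |g_n|^2\bigl(1-|f_n|^2\bigr)=1-|zf_{n+1}|^2 .
  \label{eq:step}
\end{equation}
We group the steps in fours and define
\[
  \lambda=g_0g_1g_2g_3,\qquad
  E(\alpha)=\int_0^{2\pi}H\log|\lambda|^2\,\frac{d\theta}{2\pi}.
\]

\begin{lemma}[Entropy inequality]
\label{lem:entropy}
For each $\alpha$ there is a finite constant $C$ such that, for all $N$,
\[
  \int_0^{2\pi}H\log w\,\frac{d\theta}{2\pi}
  \le C-\sum_{k=0}^{N-1}E(S^{4k}\alpha).
\]
\end{lemma}

\begin{proof}
On the circle \eqref{eq:step} telescopes, so almost everywhere
\[
  w\,|1-zf_0|^2\prod_{n=0}^{4N-1}|g_n|^2=1-|f_{4N}|^2\le1 .
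\]
Take logarithms and integrate against $H\ge0$. The constant
$C=-\int H\log|1-zf_0|^2\frac{d\theta}{2\pi}$ is finite because $1-zf_0$
is bounded, analytic, and not identically zero.
\end{proof}

\subsection{The coefficient side}

\begin{lemma}[Locality]
\label{lem:local}
$E(\alpha)$ depends only on $(\alpha_0,\dots,\alpha_{d+3})$, and is a
smooth function of this point of $\D^{d+4}$. In particular, it is
Lipschitz on every closed polydisk of radius less than one.
\end{lemma}

\begin{proof}
Expand the denominator of \eqref{eq:schur} in a geometric series. By
induction on $j$, the $j$th Taylor coefficient of $f_n$ is a fixed
polynomial in $\alpha_n,\dots,\alpha_{n+j}$ and their conjugates. Now
\[
  \log|g_n|^2=-\log(1-|\alpha_n|^2)
  +2\re\log\bigl(1+\overline{\alpha_n}\,zf_{n+1}\bigr).
\]
Since $H$ is a real trigonometric polynomial of degree $d$, integration
against $H$ sees only the Taylor coefficients of the last logarithm up to
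order $d$. These are polynomials in $\alpha_n,\dots,\alpha_{n+d}$ and their
conjugates. Sum over $0\le n\le3$.
\end{proof}

\section{The example and its decomposition}

In Sections~3--5 we take $H=(1-\cos\theta)^3(1-\sin\theta)^3$, so $d=6$,
and we write $t_n=c(n+1)^{-3/20}$. The sequence \eqref{eq:alpha} satisfies
$|\alpha_n|\le2c<1$.

\begin{proposition}[Decomposition]
\label{prop:decomposition}
The sequence \eqref{eq:alpha} satisfies \eqref{eq:decomposition} with
$\beta^{(1)}_n=t_n$ and $\beta^{(2)}_n=(-i)^nt_n$.
\end{proposition}

\begin{proof}
Both sequences are in $\ell^8$, as $8\cdot\frac3{20}>1$. The $n$th terms of
$(S-1)\beta^{(1)}$ and $(S+i)\beta^{(2)}$ have modulus $t_n-t_{n+1}$, so
these sequences are in $\ell^1\subset\ell^2$. Further factors $S-1$ or
$S+i$ preserve $\ell^2$.
\end{proof}

\section{The sextic lower bound}

Fix $0<t<1/2$. In this section $f_n$, $g_n$, $\rho_n$, and $\lambda$ belong
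to the sequence
\[
  a^t_n=t\bigl(1+(-i)^n\bigr),
\]
which has period four and begins $2t,\ (1-i)t,\ 0,\ (1+i)t$. Set
\[
  M_n=\begin{pmatrix}z&a^t_n\\ \overline{a^t_n}\,z&1\end{pmatrix},
  \qquad M=M_0M_1M_2M_3,\qquad R=\rho_0\rho_1\rho_2\rho_3 .
\]

\subsection{Positivity}

\begin{lemma}[Floquet multiplier]
\label{lem:floquet}
Almost everywhere on the circle,
\[
  \log|\lambda|\ge0
  \qquad\text{and}\qquad
  \cosh\log|\lambda|\ge\frac{|\tr M|}{2R}.
\]
\end{lemma}

\begin{proof}
Periodicity gives $f_4=f_0$. In $\D$, \eqref{eq:step} shows that
$|g_n|^2\ge(1-|f_{n+1}|^2)/(1-|f_n|^2)$. The product over one period gives
$|\lambda|\ge1$, and this passes to the boundary.

Next, \eqref{eq:schur} says that
$M_n\binom{f_{n+1}}{1}=\rho_ng_n\binom{f_n}{1}$. Hence $R\lambda$ is an
eigenvalue of $M$. Since $\det M=R^2z^4$, the other eigenvalue is
$Rz^4/\lambda$. On the circle, therefore,
$|\tr M|\le R(|\lambda|+|\lambda|^{-1})$.
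\end{proof}

\subsection{The gap near $z=-1$}

\begin{proposition}[Cost of one period]
\label{prop:gap}
For $0<t<1/2$ we have $E(a^t)\ge t^6/2\pi$.
\end{proposition}

\begin{proof}
Multiplying in pairs,
\[
  M=\begin{pmatrix}
    z^2+2(1+i)t^2z&(1-i)tz+2t\\
    2tz^2+(1+i)tz&1+2(1-i)t^2z
  \end{pmatrix}
  \begin{pmatrix}
    z^2&(1+i)tz\\
    (1-i)tz&1
  \end{pmatrix},
\]
so $\tr M=z^4+1+4t^2\bigl((1+i)z^3+(1-i)z\bigr)$. At $z=-e^{ix}$ this gives
\[
  D(x):=\frac{\tr M}{2z^2}=1-2\sin^2x+4t^2(\sin x-\cos x).
\]
By the arithmetic--geometric mean inequality,
\[
  R=\sqrt{(1-2t^2)^2(1-4t^2)}\le1-4t^2+2t^4 .
\]
Subtract, and use $2(1-\cos x)\ge\sin^2x$:
\begin{equation}
\begin{split}
  D(x)-R&\ge4t^2(1-\cos x)-2(\sin x-t^2)^2\\
  &\ge2t^2\sin^2x-2(\sin x-t^2)^2 .
\end{split}
\label{eq:gap}
\end{equation}
The interval
\[
  I=\bigl\{x\in[0,\pi/2]:\ t^2\le\sin x\le t^2+\tfrac12t^3\bigr\}
\]
has length at least $t^3/2$, and on it \eqref{eq:gap} gives
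$D-R\ge2t^6-\frac12t^6\ge t^6$. Since $R\le1$, we get
$D/R\ge1+t^6\ge\cosh(t^3)$. By Lemma~\ref{lem:floquet},
$\log|\lambda(-e^{ix})|\ge t^3$ for almost every $x\in I$. Also
$H(-e^{ix})=(1+\cos x)^3(1+\sin x)^3\ge1$ on $I$. The integrand of $E(a^t)$
is nonnegative on the rest of the circle, so
\[
  E(a^t)\ge\frac1{2\pi}\cdot\frac{t^3}{2}\cdot2t^3=\frac{t^6}{2\pi}.
  \qedhere
\]
\end{proof}

\section{Return to the decaying sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The decomposition is Proposition~\ref{prop:decomposition}. The first ten
terms of $S^{4k}\alpha$ and of $a^{t_{4k}}$ have modulus at most $2c<1$,
and corresponding terms differ by at most
$2(t_{4k}-t_{4k+9})=O\bigl((k+1)^{-23/20}\bigr)$. By Lemma~\ref{lem:local}
and Proposition~\ref{prop:gap}, there is a constant $C'$, independent of
$k$, such that
\[
  E(S^{4k}\alpha)\ge E(a^{t_{4k}})-\frac{C'}{(k+1)^{23/20}}
  \ge\frac{c^6}{2\pi(4k+1)^{9/10}}-\frac{C'}{(k+1)^{23/20}} .
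\]
The sum over $k$ diverges to $+\infty$. Letting $N\to\infty$ in
Lemma~\ref{lem:entropy} gives $\int H\log w\,\frac{d\theta}{2\pi}=-\infty$.
\end{proof}

\section{Other multiplicities}

The proof of Theorem~\ref{thm:main} is complete. The same argument gives
more if the two modes are allowed different amplitudes.

\begin{proposition}[Unequal amplitudes]
\label{prop:other}
Let $K=2$, $(\theta_1,\theta_2)=(0,\pi/2)$, $m_1\le m_2$, and
$m_1+m_2\ge5$. Then \eqref{eq:decomposition} does not imply
\eqref{eq:entropy}.
\end{proposition}

\begin{proof}
Repeat Section~4 for $a_n=s+t(-i)^n$, where $0<s,t<1/2$.
Lemma~\ref{lem:floquet} used only periodicity. Now
\begin{align*}
  \tr M&=1+z^4+\sum_{m=1}^3z^m\sum_{j=0}^3\overline{a_j}\,a_{j+m}
    +2z^2\re(\overline{a_0}\,a_1\overline{a_2}\,a_3)\\
  &=1+z^4+4\sum_{m=1}^3\bigl(s^2+(-i)^mt^2\bigr)z^m+2(s^4-t^4)z^2,\\
  D(x)&=1-2\sin^2x+4t^2\sin x-4s^2\cos x+2(s^2-t^2)+s^4-t^4 .
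\end{align*}
With $q=1-s^2-t^2$ we have $R=q\sqrt{q^2-4s^2t^2}\le q^2-2s^2t^2$, so
\[
  D(x)-R\ge4s^2(1-\cos x)-2(\sin x-t^2)^2 .
\]
As before, $\log|\lambda|\ge st^2$ and $H\ge1$ almost everywhere on the
interval where $x\in[0,\pi/2]$ and $t^2\le\sin x\le t^2+\frac12st^2$.
Hence $E(a)\ge s^2t^4/2\pi$.

The hypotheses on $m_1,m_2$ give $\frac1{m_1+1}+\frac2{m_2+1}<1$. We can
thus choose $\sigma>\frac1{2m_1+2}$ and $\tau>\frac1{2m_2+2}$ with
$2\sigma+4\tau\le1$. For $0<c<1/2$, the sequence
$\alpha_n=c(n+1)^{-\sigma}+c(-i)^n(n+1)^{-\tau}$ satisfies
\eqref{eq:decomposition} by the argument of Section~3. As in Section~5,
Lemma~\ref{lem:local} bounds $E(S^{4k}\alpha)$ below by
$\frac{c^6}{2\pi}(4k+1)^{-2\sigma-4\tau}$ minus a summable error. By
Lemma~\ref{lem:entropy}, \eqref{eq:entropy} fails.
\end{proof}

\section{Conclusion}

The sextic term found in \cite{Yan} has a spectral explanation. Two modes
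of amplitude $t$ attached to the points $1$ and $i$ open a gap near $-1$,
where $H$ has no zero. The gap contains an arc of length at least $t^3/2$
on which $\log|\lambda|\ge t^3$. Lukic's conditions ask only for
$\sum t_n^8<\infty$, while a finite entropy would require
$\sum t_n^6<\infty$.

\end{document}
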